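\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ten}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tria}{Tria}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\md}{mod}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\begin{center}
{\bf Finite stratifications of derived categories of Noether algebras}
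\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}
{\footnotesize {\bf Abstract.} We study the existence part of the derived
Jordan-H\"older problem for algebras that are finite over a commutative
noetherian ring. We first show that the outer terms of any recollement by
derived module categories are again such algebras, and that the numbers of
simple modules add up at every prime. Secondly, we show that iterating
recollements always comes to an end, provided each of them is right bounded or
induced by a homological ring epimorphism. For right bounded recollements the
number of factors has an explicit bound. There is also a bound for arbitrary
recollements if the base ring is semilocal, or if the algebra has finite global
dimension at all but finitely many primes.}
\end{quote}

\vspace{4ex}

\section*{Introduction}

A recollement, in the sense of Beilinson, Bernstein and Deligne \cite{BBD},
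breaks a triangulated category into two pieces. When all three categories are
derived categories of rings, one can try to break the pieces again, until only
derived simple rings remain. The outcome is called a stratification. Angeleri
H\"ugel, Koenig and Liu asked in \cite{AKL1} whether stratifications satisfy a
Jordan-H\"older theorem, that is, whether they exist and are unique.

\medskip

Much is known about uniqueness. It holds for hereditary artin algebras and
piecewise hereditary algebras \cite{AKL2,AKL3} and for group algebras of finite
groups over fields \cite{LY}. It fails for rings in general \cite{CX}, for
finite dimensional algebras \cite{AKLY}, and for quasi-hereditary algebras
\cite{Ka}. Existence is known for finite dimensional algebras, where the number
of simple modules is additive along recollements, and for commutative noetherian
rings, whose blocks are derived simple \cite{AKLY}. The aim of this article is
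to treat the common generalization of these two classes, the algebras that are
finite over a commutative noetherian ring $R$. Here counting simple modules is
not enough. A factor can be supported on a proper closed subset of $\Spec R$,
and one has to exclude that new factors keep appearing at new primes. We will do
this by comparing recollements with the decomposition maps of modular
representation theory.

\medskip

In the first section we fix the terminology. The second section shows that the
outer terms of a recollement are finite over $R$. It leads to Theorem
\ref{exact}, a short exact sequence of Grothendieck groups at every geometric
point of $\Spec R$; this extends \cite[Theorem I(b)]{AKLY}. In the third section
we show that these sequences are compatible with specialization. The fourth
section contains the main results. Theorem \ref{terminate} excludes infinite
sequences of iterated recollements in a class that contains the right bounded
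recollements studied in \cite{K} and the recollements induced by homological
ring epimorphisms studied in \cite{AKL1}. Theorem \ref{bound} bounds the number
of factors. Examples are given in the final section.

\medskip

These results settle the existence problem for Noether algebras on the right
bounded level. They fall short of settling it on the unbounded level. There we
obtain finite stratifications when $R$ is semilocal, and when the algebra has
finite global dimension at all but finitely many primes. The general case remains
open, and the Remark at the end of Section \ref{s:main} says what a
counterexample would require.

\bigskip

\section{Recollements and stratifications}

Throughout, $R$ is a commutative noetherian ring, and unadorned tensor products
are taken over $R$. A \emph{Noether algebra} is an $R$-algebra that is finitely
generated as an $R$-module. Modules are right modules. We write $\D(A)$ for the
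unbounded derived category of a ring $A$, and $\per A$ for its subcategory of
compact (or perfect) objects. By $\D^-(\md A)$ and $\D^b(\md A)$ we mean the
complexes with right bounded, respectively bounded, cohomology that is finitely
generated in each degree. As in \cite{AKL1}, an object $T$ is \emph{exceptional}
if $\Hom(T,T[n])=0$ for $n\neq0$, and \emph{tilting} if it is moreover a compact
generator. The thick and the localizing subcategory generated by $T$ are denoted
by $\thick T$ and $\Tria T$.

\subsection{Recollements.}\label{rec}
A \emph{recollement of $A$} will always mean a recollement
$$\xymatrix@C=5pc{\D(B)\ar[r]|{\,i_*\,}&\D(A)\ar@<2.2ex>[l]|{\,i^!\,}
\ar@<-2.2ex>[l]|{\,i^*\,}\ar[r]|{\,j^!\,}&\D(C)\ar@<2.2ex>[l]|{\,j_*\,}
\ar@<-2.2ex>[l]|{\,j_!\,}}$$
in which $B$ and $C$ are rings. We call $B$ the \emph{left term} and $C$ the
\emph{right term}. The recollement is \emph{non-trivial} if both are non-zero.
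Set
$$P=j_!C,\qquad Y=i_*B,\qquad Q=i_*i^*A,$$
and let $\Ycal$ be the essential image of $i_*$. The following facts are
standard, see \cite[Lemma 2.9]{AKLY} and the discussion preceding it.
\begin{enumerate}
\item $P$ is compact and exceptional, $\End P=C$, and $\Ycal$ is the right
orthogonal class of $\Tria P$.
\item $i^*A$ is a compact generator of $\D(B)$. Hence $\thick Y=\thick Q$.
\item $Y$ is exceptional, $\End Y=B$, and $Y$ and $Q$ have bounded cohomology.
\end{enumerate}
By adjunction, $H^n(j^!X)=\Hom(P,X[n])$ and $H^n(i_*N)=\Hom(i^*A,N[n])$. The
second formula shows that $i_*$ has finite cohomological amplitude. Every object
of $\D^{\le0}(C)$ is a homotopy colimit of bounded complexes of free modules in
non-positive degrees. Therefore:
\begin{enumerate}
\item[(4)] For $M\in\D^{\le0}(C)$, the object $j_!M$ is a homotopy colimit of
finite extensions of coproducts of objects $P[n]$ with $n\ge0$. In particular,
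$j_!\D^{\le0}(C)\subseteq\D^{\le c}(A)$ for some integer $c$.
\end{enumerate}

\subsection{Two classes of recollements.}\label{classes}
A recollement is \emph{right bounded} if its six functors preserve the complexes
with right bounded cohomology. For the comparison with recollements of the
categories $\D^-$ and $\D^b$ we refer to \cite[Section 4]{AKLY}.

We call a recollement \emph{liftable} if there is an object $X\in\per A$ such
that $i^*X$ is a tilting object of $\D(B)$. A recollement induced by a
homological ring epimorphism is liftable, with $X=A$, see \cite[1.7]{AKL1}. We
will see in Lemma \ref{rightbounded} that right bounded recollements of Noether
algebras are liftable as well.

\subsection{Stratifications.}
A \emph{partial stratification} of $A$ is a finite binary tree whose vertices are
labelled by rings, with root $A$, such that the two children of each inner vertex
are the outer terms of a non-trivial recollement of that vertex. The labels of
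the leaves are the \emph{factors}. Given a class of recollements, a
\emph{finite stratification} for this class is a partial stratification that uses
only recollements in the class, and whose factors admit no non-trivial
recollement in the class. For the class of all recollements this means that the
factors are derived simple.

\bigskip

\section{The outer terms of a recollement}

In this section $A$ is a Noether algebra, and a recollement of $A$ is fixed. The
rings $B=\End Y$ and $C=\End P$ are then $R$-algebras.

For a $B$-module $N$, the functor $\Hom(Y,-)$ identifies $\End(i_*N)$ with
$\End_B N$. So multiplication by $r\in R$ on $i_*N$ is the image under $i_*$ of
multiplication by $r$ on $N$. Using $\Hom(P,-)$, one sees the same for $j_!T$ and
$j_*T$ when $T$ is a $C$-module. No further linearity of the functors will be
needed.

The first result is proved along the lines of \cite[Lemma 2.10]{AKLY}.

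\begin{prop}\label{finite}
The functor $j_!$ maps $\D^-(\md C)$ to $\D^-(\md A)$, the objects $Y$ and $Q$
lie in $\D^b(\md A)$, and $B$ and $C$ are Noether algebras.
\end{prop}

\begin{proof}
Since $P$ is perfect, $C$ is finite over $R$, and $j^!A\in\D^b(\md C)$. Represent
$M\in\D^-(\md C)$ by a right bounded complex of finitely generated projectives,
and let $M_n$ be the subcomplex of terms in degrees $\ge-n$. Then $j_!M_n$ is
perfect, and by \ref{rec}(4) the cone of $j_!M_n\to j_!M$ lies in
$\D^{\le c-n-1}(A)$. Letting $n$ grow we get $j_!M\in\D^-(\md A)$.

The triangle $j_!j^!A\to A\to Q\to$ now shows $Q\in\D^-(\md A)$. By \ref{rec}(2)
and (3), both $Q$ and $Y$ lie in $\D^b(\md A)$. Hence $B=\End Y$ is finite over
$R$.
\end{proof}

\begin{lemma}\label{rightbounded}
If the recollement is right bounded, then $Y$ is perfect. In particular, the
recollement is liftable.
\end{lemma}

\begin{proof}
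Let $F$ be a resolution of $Y$ by finitely generated projectives. Let $M_n$ be
the cokernel of $F^{-n-1}\to F^{-n}$, and set $M=\bigoplus_nM_n$. By assumption
$\Hom(Y,M[n])=H^n(i^!M)$ vanishes for large $n$. For such $n$ the canonical map
$F\to M_n[n]$ is null-homotopic. Thus $M_n\to F^{-n+1}$ is a split monomorphism,
and its cokernel $M_{n-1}$ is projective. As $Y$ has bounded cohomology, it is
perfect. Finally, $i^*Y\cong B$.
\end{proof}

\begin{lemma}\label{basechange}
Let $R\to R'$ be a flat homomorphism of commutative noetherian rings. Then
$A\ten R'$ has a recollement with outer terms $B\ten R'$ and $C\ten R'$, whose
associated objects are $P\ten R'$, $Y\ten R'$ and $Q\ten R'$.
\end{lemma}

\begin{proof}
We indicate $-\ten R'$ by a prime. For $M,N\in\D^b(\md A)$ we have
$\Hom(M',N')=\Hom(M,N)'$. By Proposition \ref{finite}, the objects $P'$ and $Y'$
are therefore exceptional with endomorphism rings $C'$ and $B'$, and $Q'$ lies in
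the right orthogonal class $\Ycal'$ of $\Tria P'$. Since $P'$ is compact,
$\D(A')$ is a recollement of $\Ycal'$ and $\Tria P'$. The first term of the
triangle $(j_!j^!A)'\to A'\to Q'\to$ lies in $\Tria P'$. So $Q'$ is the
$\Ycal'$-reflection of $A'$, and thus a compact generator of $\Ycal'$. As
$\thick Y'=\thick Q'$, so is $Y'$. Keller's theorem \cite{Ke}, see
\cite[1.4]{AKL1}, gives $\Ycal'\simeq\D(B')$ and $\Tria P'\simeq\D(C')$.
\end{proof}

Let $K$ be an algebraically closed field with a homomorphism $R\to K$. We denote
by $G_K(A)$ the Grothendieck group of finite dimensional $A\ten K$-modules. It is
free on the simple modules. For $X\in\per A$ define
$$h_X:G_K(A)\to G_K(\End X),\qquad [M]\mapsto\sum_n(-1)^n[\Hom(X,M[n])],$$
and let $\langle X,x\rangle\in\Z$ be the $K$-dimension of $h_X(x)$. Set $j=h_P$,
and define
$$i:G_K(B)\to G_K(A),\qquad [N]\mapsto\sum_n(-1)^n[H^n(i_*N)],$$
where $K$ acts on $H^n(i_*N)=\Hom(i^*A,N[n])$ through $N$. Since truncations are
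functorial, the truncation triangles of $i_*N$ are compatible with this action.
They yield
\begin{equation}\label{hi}
h_X(i[N])=\sum_n(-1)^n[\Hom(X,i_*N[n])],\qquad\text{hence}\qquad
\langle X,i(y)\rangle=\langle i^*X,y\rangle .
\end{equation}

Suppose that $R\to K$ factors through $R'$ as in Lemma \ref{basechange}. Then the
new recollement gives the same maps $i$ and $j$. For $j$ this is clear. For $i$,
let $Z\in\Ycal'$ correspond to $N$. Its restriction to $A$ lies in $\Ycal$, and
$\Hom(Y,Z[n])=\Hom(Y',Z[n])$ is $N$ for $n=0$ and zero otherwise. So this
restriction is $i_*N$, compatibly with the action of $K$.

\begin{thm}\label{exact}
For every algebraically closed field $K$ over $R$, the sequence
$$0\to G_K(B)\stackrel{i}{\longrightarrow}G_K(A)\stackrel{j}{\longrightarrow}
G_K(C)\to0$$
is exact.
\end{thm}

\begin{proof}
By \cite[$0_{\rm III}$, 10.3.1]{EGA}, the map $R\to K$ factors through a complete
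local noetherian ring with residue field $K$ that is flat over $R$. We may
therefore assume that $R$ is complete local, with maximal ideal $\m$ and residue
field $K$. Then $G_K(A)$ is also the Grothendieck group of $A$-modules of finite
length. The ring $A$ is semiperfect, and $\langle-,-\rangle$ is a perfect pairing
between $K_0(\per A)$ and $G_K(A)$. The same holds for $B$ and $C$.

\smallskip

\emph{Step 1. Every object of $\per B$ is isomorphic to $i^*X$ for some
$X\in\per A$.} By \cite[Theorem 2.1]{Ne}, the functor $i^*$ induces a full
embedding $\per A/\thick P\to\per B$, and every object of $\per B$ is a summand
of some $i^*X$. We modify $X$ without changing $i^*X$, as in the silting
reduction of Iyama and Yang \cite{IY}.

If $n>0$ is maximal with $\Hom(P,X[n])\ne0$, replace $X$ by the cone of the map
$P^r[-n]\to X$ given by generators of this $R$-module. This lowers $n$, so after
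finitely many steps $\Hom(P,X[n])=0$ for all $n>0$. Next, if $n>0$ is maximal
with $\Hom(X,P[n])\ne0$, replace $X$ by the object $X_1$ in the triangle
$$P^r[n-1]\to X_1\to X\to P^r[n]$$
given by generators of $\Hom(X,P[n])$. This lowers $n$ and preserves the previous
vanishing. We arrive at
$$\Hom(P,X[n])=0=\Hom(X,P[n])\quad\text{for all }n>0.$$
Now $j^!X\in\D^{\le0}(C)$. As $X$ is compact, \ref{rec}(4) gives
$\Hom(X,j_!j^!X[1])=0$. So the map $\End X\to\Hom(X,i_*i^*X)=\End(i^*X)$ is
surjective. Since $\End X$ is semiperfect, idempotents lift along this map, and
they split in $\per A$. This proves the claim.

\smallskip

\emph{Step 2. Exactness on the left and in the middle.} By Step 1 we have
$\per A/\thick P\simeq\per B$. Hence
$$K_0(\per C)\stackrel{j_!}{\longrightarrow}K_0(\per A)
\stackrel{i^*}{\longrightarrow}K_0(\per B)\to0$$
is exact. By adjunction and \eqref{hi}, its dual over $\Z$ is
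$0\to G_K(B)\to G_K(A)\to G_K(C)$.

\smallskip

\emph{Step 3. The map $j$ is surjective.} Let $T$ be a simple $C$-module. We
imitate the intermediate extension of \cite{BBD}. The objects $j_!T$ and $j_*T$
are annihilated by $\m$. The first lies in $\D^-(\md A)$ by Proposition
\ref{finite}. The second has cohomology $\Hom(j^!A,T[n])$, which is finitely
generated and vanishes for $n\ll0$. The cone $Z$ of the canonical map
$j_!T\to j_*T$ thus has cohomology of finite length in each degree.

We have $j^!Z=0$, so $Z=i_*W$ for some $W\in\D(B)$. Since $\Hom(Q,Z[n])=H^nZ$ and
$Y\in\thick Q$, each $H^nW=\Hom(Y,Z[n])$ has finite length. Define $X$ by the
first of the triangles
$$X\to j_*T\to i_*\tau^{\ge0}W\to,\qquad j_!T\to X\to i_*\tau^{<0}W\to;$$
the second then comes from the octahedral axiom. As $i_*$ has finite amplitude,
the first triangle shows that the cohomology of $X$ is left bounded and of finite
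length in each degree. The second shows that it is right bounded. So $X$ defines
a class in $G_K(A)$, and $j$ maps this class to $[j^!X]=[T]$.
\end{proof}

For $\p\in\Spec R$, let $K_\p$ be an algebraic closure of the residue field, and
let $n_A(\p)$ be the rank of $G_{K_\p}(A)$. The set
$\Supp A=\{\p\mid n_A(\p)\ne0\}$ is the support of the $R$-module $A$, so it is
closed.

\begin{cor}\label{additive}
The factors $F_1,\dots,F_s$ of any partial stratification of a Noether algebra
$A$ are Noether algebras, and $n_A(\p)=\sum_tn_{F_t}(\p)$ for all
$\p\in\Spec R$. \qed
\end{cor}

\bigskip

\section{Recollements and decomposition maps}

Let $V$ be a valuation ring with algebraically closed field of fractions $K$, and
let $R\to V$ be a homomorphism. The residue field $k$ of $V$ is algebraically
closed too. We recall the definition of the decomposition map of a Noether
algebra $A$.

For $a\in A\ten K$ and a finite dimensional $A\ten K$-module $M$, let $f_M(a)$ be
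the characteristic polynomial of $a$ on $M$. Extending multiplicatively we get
$f_x(a)\in K(t)^\times$ for $x\in G_K(A)$. These functions determine $x$: to read
off the multiplicity of a simple module, choose $a$ acting as the identity on it
and as zero on the other simple modules. The same applies over $k$.

Since $A$ is finite over $R$, the module $M$ contains a \emph{lattice}, that is,
an $A\ten V$-submodule $L$ which spans $M$ and is finitely generated, hence free,
over $V$. For $a\in A\ten V$, the polynomial $f_M(a)$ lies in $V[t]$ and reduces
to the characteristic polynomial of $a$ on $L\ten_Vk$. So there is a well defined
homomorphism
$$d_V:G_K(A)\to G_k(A),\qquad[M]\mapsto[L\ten_Vk].$$
The class $d_V(x)$ is characterized by the property that $f_x(a)$, a quotient of
monic polynomials over $V$, reduces to $f_{d_V(x)}(\bar a)$ for all
$a\in A\ten V$.

\begin{lemma}\label{commute}
The maps $d_V$ commute with $h_X$ for every $X\in\per A$, and with the maps $i$
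and $j$ of every recollement of $A$. In particular,
$\langle X,d_V(x)\rangle=\langle X,x\rangle$.
\end{lemma}

\begin{proof}
Represent $X$ by a bounded complex of finitely generated projectives, and let $L$
be a lattice in $M$. Then $U=\Hom_A(X,L)$ is a bounded complex of finitely
generated free $V$-modules. The complexes $U\ten_VK$ and $U\ten_Vk$ compute
$h_X[M]$ and $h_X[L\ten_Vk]$. Let $a=\sum a_s\ten v_s$ be an element of
$(\End X)\ten V$. Choosing chain maps that represent the $a_s$, we obtain a chain
endomorphism $u$ of $U$ which induces the action of $a$ on the cohomology of both
complexes. Therefore
$$f_{h_X[M]}(a)=\prod_n\det(t-u\mid U^n)^{(-1)^n},$$
and this reduces to $f_{h_X[L\ten_Vk]}(\bar a)$. So $d_Vh_X=h_Xd_V$, which
includes the case of $j=h_P$. For $i$, apply the same argument to the perfect
complex $i^*A$ over $B$ and to the endomorphisms of it given by the elements of
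$A$. The last statement holds because $d_V$ preserves dimensions.
\end{proof}

Let $\q\subseteq\p$ be primes of $R$. A \emph{specialization from $\q$ to $\p$}
is a valuation ring of $K_\q$ that dominates $(R/\q)_\p$. Specializations always
exist. The next lemma is a form of the known generic triviality of decomposition
maps, see \cite{Th}. We include a proof, as we assume neither flatness nor
splitting.

\begin{lemma}\label{generic}
For every prime $\q$ there is an element $g\in R\setminus\q$ with the following
property. If $\p\supseteq\q$ and $g\notin\p$, then $d_V$ is surjective for every
specialization $V$ from $\q$ to $\p$.
\end{lemma}

\begin{proof}
Put $K=K_\q$. There is a surjection $A\ten K\to\prod_sM_{r_s}(K)$ with nilpotent
kernel. It arises from a surjection
$$\varphi:A\ten R'\to\prod_sM_{r_s}(R')$$
for a suitable finitely generated $R/\q$-subalgebra $R'$ of $K$. A power of
$\Ker\varphi$ is a finitely generated torsion module over $R'$. After inverting
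one element of $R'$, we may thus assume that $\Ker\varphi$ is nilpotent.

The finitely many generators of $R'$ are algebraic over $R/\q$. Choose
$g\notin\q$ such that they are integral over $(R/\q)[1/g]$. A valuation ring $V$
as in the statement then contains $R'$. So $\varphi$ induces a surjection
$A\ten k\to\prod_sM_{r_s}(k)$ with nilpotent kernel, and every simple
$A\ten k$-module is the reduction of one of the lattices $V^{r_s}$.
\end{proof}

By noetherian induction we obtain:

\begin{cor}\label{sigma}
There is a finite set $\Sigma\subseteq\Spec R$ such that for every prime $\p$
there are $\q\in\Sigma$ and a specialization $V$ from $\q$ to $\p$ for which
$d_V:G_{K_\q}(A)\to G_k(A)$ is surjective. \qed
\end{cor}

\bigskip

\section{Existence of stratifications}\label{s:main}

We now come to the first main result. Nothing is assumed about the steps that
pass to a left term.

\begin{thm}\label{terminate}
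Let $A_0$ be a Noether algebra. There is no infinite sequence of rings
$A_0,A_1,A_2,\dots$ such that each $A_{n+1}$ is either the left term of a
non-trivial recollement of $A_n$, or the right term of a non-trivial liftable
recollement of $A_n$.
\end{thm}

\begin{proof}
Assume that such a sequence exists, and let $F_n\ne0$ be the other outer term of
the $n$-th recollement. By Proposition \ref{finite} all these rings are Noether
algebras. We will twice discard an initial segment of the sequence and renumber.

The closures of the sets $\bigcup_{m\ge n}\Supp F_m$ form a descending chain of
non-empty closed subsets of $\Spec R$. So we may assume that they all equal one
set $Z$. This means:
\begin{itemize}
\item[$(*)$] every non-empty open subset of $Z$ meets $\Supp F_n$ for infinitely
many $n$.
\end{itemize}
Let $\q$ be the generic point of an irreducible component of $Z$, and put
$K=K_\q$. By Corollary \ref{additive} only finitely many $F_n$ have $\q$ in their
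support, and we may assume that none has. Then Theorem \ref{exact} identifies all
the groups $G_K(A_n)$, by the maps $i$ or $j$, with a single finitely generated
group $G$.

Apply Lemma \ref{generic} to $A_0$ and remove the other components of $Z$. This
gives an open subset $U$ of $Z$ containing $\q$ and, for each $\p\in U$, a
specialization $V_\p$ from $\q$ to $\p$ whose decomposition map for $A_0$ is
surjective. Let $k_\p$ be the residue field of $V_\p$. Write
$$d^n_\p:G\to G_{k_\p}(A_n),\qquad N_n=\sum_{\p\in U}\Ker d^n_\p\ \subseteq G,$$
for the decomposition maps of $A_n$ and the sum of their kernels. We show by
induction that all $d^n_\p$ are surjective, and compare $N_n$ with $N_{n+1}$.

\smallskip

\emph{Case 1: $A_{n+1}$ is the left term.} By Lemma \ref{commute} we have
$d^n_\p=i\circ d^{n+1}_\p$. As $d^n_\p$ is surjective and $i$ is injective, $i$
is bijective. So $d^{n+1}_\p$ is surjective, $N_{n+1}=N_n$, and
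$G_{k_\p}(F_n)=0$ for all $\p\in U$. In particular, $\Supp F_n$ does not meet
$U$.

\smallskip

\emph{Case 2: $A_{n+1}$ is the right term.} Now $d^{n+1}_\p=j\circ d^n_\p$ is
surjective, and $N_n\subseteq N_{n+1}$. We claim that the inclusion is strict if
there is a prime $\p\in U\cap\Supp F_n$.

Choose $X\in\per A_n$ such that $i^*X$ is tilting. Replacing $F_n$ by the derived
equivalent ring $\End(i^*X)$ changes neither $j$ nor, by Theorem \ref{exact}, the
support. So we may assume $i^*X=F_n$. Take a simple $F_n\ten k_\p$-module $S$,
and $x\in G$ with $d^n_\p(x)=i[S]$. Then $d^{n+1}_\p(x)=ji[S]=0$, so
$x\in N_{n+1}$. By Lemma \ref{commute} the linear form $\langle X,-\rangle$ on
$G=G_K(A_n)$ vanishes on $N_n$, whereas \eqref{hi} gives
$$\langle X,x\rangle=\langle X,i[S]\rangle=\langle F_n,[S]\rangle=
\dim_{k_\p}S\neq0 .$$
Hence $x\notin N_n$, as claimed.

\smallskip

By $(*)$ and Case 1, the chain $N_0\subseteq N_1\subseteq\cdots$ increases
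strictly infinitely often. This is impossible in the finitely generated abelian
group $G$.
\end{proof}

\begin{cor}\label{existence}
Let $A$ be a Noether algebra, and fix any class of liftable recollements, for
instance those that are right bounded or induced by homological ring
epimorphisms. Then every process of splitting factors by non-trivial recollements
in this class stops, and it produces a finite stratification of $A$ for this
class.
\end{cor}

\begin{proof}
Otherwise we would get an infinite binary tree. It would have an infinite branch,
contradicting Theorem \ref{terminate}.
\end{proof}

Passing to left terms only, we also get a statement about arbitrary recollements.

\begin{cor}
Starting with a non-zero Noether algebra and repeatedly passing to the left term
of a non-trivial recollement, one reaches a derived simple ring after finitely
many steps. \qed
\end{cor}

The second main result gives a bound that does not depend on the stratification.

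\begin{thm}\label{bound}
Let $A$ be a Noether algebra, let $\Sigma$ be as in Corollary \ref{sigma}, and
let $s$ be the number of factors of a partial stratification of $A\neq 0$.
\begin{enumerate}
\item If all recollements used are right bounded, then
$s\le\sum_{\q\in\Sigma}n_A(\q)$.
\item If the set $\Theta$ of primes $\p$ for which $A_\p$ has infinite global
dimension is finite, then $s\le\sum_{\q\in\Sigma\cup\Theta}n_A(\q)$.
\item If $R$ is semilocal, then $s\le\sum_\m n_A(\m)$, where $\m$ runs through
the maximal ideals.
\end{enumerate}
In cases $(2)$ and $(3)$, $A$ has a finite stratification by derived simple
rings.
\end{thm}

\begin{proof}
By Corollary \ref{additive} it suffices to show that the support of each factor
$F$ meets the set over which the sum is taken. In case (3) this is clear. In case
(1) put $\Theta=\emptyset$, so that (1) and (2) can be treated together.

Let $\p\notin\Theta$. We first note that $Y_\p$ is perfect for every recollement
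in the tree. In case (1) this is Lemma \ref{rightbounded}. In case (2), localize
the tree at $\p$ by Lemma \ref{basechange}. Finite global dimension passes to the
outer terms of a recollement \cite[Theorem I(a)]{AKLY}, so all localized rings
have finite global dimension, and Proposition \ref{finite} applies.

Now take $\p\in\Supp F$. If $\p\in\Theta$ we are done. Otherwise choose
$\q\in\Sigma$ and a specialization $V$ from $\q$ to $\p$ such that $d_V$ is
surjective for $A$. The map $R\to V$ factors through $R_\p$, so we may localize
at $\p$. Consider a recollement in the tree such that $d_V$ is surjective for its
middle term. The map $j$ is surjective by Theorem \ref{exact}. The map $h_Y$ is
defined because $Y$ is now perfect, and it is surjective because
$h_Y\circ i=\mathrm{id}$ by \eqref{hi}. Both commute with $d_V$. Hence $d_V$ is
surjective for both outer terms.

By induction, $d_V:G_{K_\q}(F)\to G_k(F)$ is surjective. Its target is non-zero,
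so $\q\in\Supp F$.
\end{proof}

\begin{rem}
A recollement is liftable whenever $K_{-1}(C)$ is a torsion group. Indeed, the
exact sequence $K_0(A)\to K_0(B)\to K_{-1}(C)$ of \cite{Sch} then shows that the
class of $B^r$ comes from $K_0(A)$ for some $r>0$, and by \cite{Ne} the object
$B^r$ comes from $\per A$. So Theorem \ref{terminate} implies that any infinite
sequence of iterated non-trivial recollements of a Noether algebra contains
infinitely many right terms $C$ for which $K_{-1}(C)$ is not torsion. We do not
know whether such a sequence exists.
\end{rem}

\bigskip

\section{Some examples}

\begin{ex}
In contrast to the case of a field, the number of factors is bounded neither by
the rank of the algebra nor by the number of simple modules at any one prime.\\
{\rm Let $a$ be a product of $r$ distinct prime numbers, and set
$$A=\begin{pmatrix}\Z&\Z\\ a\Z&\Z\end{pmatrix},\qquad
e=\begin{pmatrix}1&0\\0&0\end{pmatrix}.$$
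The ideal $AeA$ is isomorphic to $eA\oplus eA$ as a right module. So it is
stratifying, and it gives a recollement with left term $A/AeA=\Z/a\Z$ and right
term $eAe=\Z$. We obtain a stratification with $r+1$ factors, although $A$ has
rank four and $n_A(\p)\le2$ for all $\p$. One can take for $\Sigma$ the zero
ideal and the prime divisors of $a$. Theorem \ref{bound}(2) then gives the bound
$2r+1$, since $A$ is hereditary.}
\end{ex}

\begin{ex}
Many algebras from representation theory have finite stratifications on the
unbounded level.\\
{\rm Let $A$ be an order over a Dedekind domain in a separable algebra, for
instance the integral group ring of a finite group. Then $A_\p$ is a maximal
order, hence hereditary, for all but finitely many $\p$. So Theorem
\ref{bound}(2) applies. It also applies to every Noether algebra of finite global
dimension, in any Krull dimension. This includes the enveloping algebras of
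finite dimensional Lie algebras in positive characteristic.}
\end{ex}

\begin{ex}
Theorem \ref{exact} also gives a criterion for derived simplicity.\\
{\rm Assume that $\Supp A$ is connected and that $n_A(\p)\le1$ for all $\p$. By
Corollary \ref{additive}, the supports of the outer terms of any recollement are
disjoint closed sets that cover $\Supp A$. So one of them is empty, and $A$ is
derived simple. This covers all Azumaya algebras over connected noetherian rings.
For $A=R$ we recover the noetherian case of the derived simplicity of
indecomposable commutative rings, proved in \cite{AKLY}.}
\end{ex}

\end{document}
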